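\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algpseudocode}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\range}{range}

\title{The stability of Vandermonde with Arnoldi\\ in one and several variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a rounding error analysis of Vandermonde with Arnoldi, a widely used method for polynomial interpolation and least squares fitting. In one variable, with reorthogonalization, the computed value is exact for nearby nodes and data. This holds for all numerically distinct complex nodes, and the backward error depends neither on the conditioning of the Vandermonde matrix nor on the Lebesgue constant. In two variables the method is unstable: on a well-conditioned problem of degree $n$, one rounding error can be amplified by $(3+2\sqrt2)^n/(60n)$. We then show that this loss is not inherent in the recurrence coefficients. On any set with a Markov inequality, a basis that satisfies the recurrences for all coordinates up to a small residual is accurate, and a least squares solve evaluates it with only polynomial error growth.
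\end{abstract}

\section{Introduction}
We consider the problem of evaluating, at a point $s\in\C$, the polynomial
\begin{equation}\label{eq:fit}
 p_{z,f}=\arg\min_{p\in\PP_n}\|f-p(z)\|,
\end{equation}
where $z\in\C^m$ holds distinct nodes, $f\in\C^m$ holds the data, $\PP_n$ is the space of polynomials of degree at most $n$, and $1\le n\le m-1$. Here $p(z)$ is the vector with entries $p(z_i)$ and $\|\cdot\|$ is the 2-norm. The Vandermonde matrix of \eqref{eq:fit} is usually exponentially ill-conditioned. Vandermonde with Arnoldi (V+A), popularized by Brubeck, Nakatsukasa, and Trefethen \cite{BNT}, avoids it by applying the Arnoldi process to $Z=\diag(z)$ and replaying the resulting recurrence at $s$; see Algorithm~\ref{alg:va}.

The evidence for the stability of V+A in \cite{BNT} is experimental. The construction had been advocated earlier for orthogonal polynomials in the complex plane, for example by Stylianopoulos \cite{Styl}. Multivariate versions were developed by Austin et al.\ \cite{Austin} and Hokanson \cite{Hok}, and Zhu and Nakatsukasa \cite{ZN} bounded their approximation error and sample complexity in exact arithmetic. A related line of work evaluates multivariate orthogonal polynomials by their vector three-term recurrence \cite{BPS,DX,LN}.

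These methods produce an orthonormal matrix $Q$, but this does not explain their accuracy. The columns of the computed $Q$ need not be samples of polynomials, and a long recurrence can magnify errors exponentially. To the best of our knowledge, it has remained open whether V+A is stable, even in one variable. We answer this question positively in one variable and negatively in two. We also identify what the multivariate method lacks. It enforces only one recurrence for each new basis vector, and we prove that small residuals in all the recurrences are necessary and sufficient for an accurate basis, up to polynomial factors.

The results are stated in Section~\ref{sec:analysis}. Section~\ref{sec:examples} works out three examples, which give the lower bounds, and Section~\ref{sec:concl} concludes. The upper bounds are proved in the appendices.

\begin{algorithm}
\caption{V+A for evaluating \eqref{eq:fit} at $s$}\label{alg:va}
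\begin{algorithmic}
\State $\beta=m^{-1/2}$; \ $q_0=\beta\one$, where $\one=(1,\dots,1)^T$
\For{$k=0,\dots,n-1$}
\State $v=Zq_k$
\State orthogonalize $v$ against $q_0,\dots,q_k$, accumulating the coefficients $h_{0k},\dots,h_{kk}$
\State $h_{k+1,k}=\|v\|$; \ $q_{k+1}=v/h_{k+1,k}$
\EndFor
\State solve $\min_a\|f-Qa\|$ by Householder QR, where $Q=[q_0,\dots,q_n]$
\State $w_0=\beta$; \ $w_{k+1}=\bigl(sw_k-\sum_{j\le k}h_{jk}w_j\bigr)/h_{k+1,k}$ for $k=0,\dots,n-1$
\State \textbf{return} $y=w^Ta$
\end{algorithmic}
\end{algorithm}

\section{Finite precision analysis of Vandermonde with Arnoldi}\label{sec:analysis}
We use the standard model, in which each operation has relative error at most $u$, and we exclude overflow and underflow. For complex arithmetic, $u$ is a small multiple of the unit roundoff \cite[Lemma 3.5]{Higham}. The letters $C$ and $c$ denote sufficiently large and sufficiently small positive absolute constants, which may change between occurrences. We scale the nodes so that $|z_i|\le1$ and define
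\[
 \gamma=\min_{i\ne j}|z_i-z_j|,\qquad
 \lambda_z(s)=\max\{|p(s)|:p\in\PP_n,\ \|p(z)\|\le1\}.
\]
Thus $\lambda_z(s)$ is the norm of the map $f\mapsto p_{z,f}(s)$. The Loewner matrix $L(f)$ has entries $(f_i-f_j)/(z_i-z_j)$ for $i\ne j$ and zeros on its diagonal.

From now on $Q$, $H=(h_{jk})$, $\beta$, $a$, $w$, and $y$ are the computed quantities. We write $Q_-$ and $w_-$ for $Q$ and $w$ without their last column and entry. The orthogonalization is either classical Gram--Schmidt applied twice (CGS2), as in \cite{Hok,ZN}, or modified Gram--Schmidt (MGS), as in \cite{BNT}. We will prove that
\begin{equation}\label{eq:Qgood}
 1/2\le\sigma_{\min}(Q)\le\|Q\|\le2 .
\end{equation}
Let $\eps=c_0m^3u$, where $c_0$ is a sufficiently large absolute constant. When $\eps$ is small and \eqref{eq:Qgood} holds, the standard bounds for inner products, substitution, and Householder least squares \cite[Chapters 3, 8, 19, 20]{Higham} give
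\begin{gather}
 ZQ_-=QH+F,\qquad \|F\|\le\eps,\label{eq:arn}\\
 \|a-Q^\dagger f\|\le\eps\|f\|,\label{eq:ls}\\
 sw_-^T=w^T(H+\Delta H),\quad y=w^T(a+\Delta a),\qquad \|\Delta H\|\le\eps,\quad\|\Delta a\|\le\eps\|f\|,\label{eq:eval}
\end{gather}
where $|\Delta H|\le\eps|H|$ entrywise. Relation \eqref{eq:arn} also holds after each individual Arnoldi step, provided the earlier columns satisfy \eqref{eq:Qgood}.

The analysis has four stages:
\begin{enumerate}
\item Diagonalizing a perturbation of $Z$ by a matrix that fixes $\one$.
\item Showing that the orthogonalization does not break down and gives \eqref{eq:Qgood}.
\item Taking $H+\Delta H$ as the exact definition of a polynomial basis.
\item Identifying a least squares problem that the computed polynomial solves.
\end{enumerate}
The details are in Appendix~\ref{app:one}. None of our upper bounds neglects higher order terms.

\begin{theorem}\label{th:main}
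Assume that
\begin{equation}\label{eq:sep}
 m^2\eps\le c\gamma .
\end{equation}
Then Algorithm~\ref{alg:va} with CGS2 does not break down, and for every $s$ there are $z',f'\in\C^m$ such that $y=p_{z',f'}(s)$,
\begin{equation}\label{eq:be}
 \max_i|z_i'-z_i|\le6\eps,\qquad
 \|f'-f\|\le C\eps\Bigl(\|f\|+\|L(f)\|_F+\frac{\sqrt m}{\gamma}\|r'\|\Bigr).
\end{equation}
Here $r'=f'-p_{z',f'}(z')$ is the residual of the perturbed problem, and $\|r'\|\le2\|f\|$.
\end{theorem}

Condition \eqref{eq:sep} asks only that the nodes be numerically distinct. It allows, for example, equispaced interpolation, whose Lebesgue constant is exponentially large. For interpolation $r'=0$, and for samples of a Lipschitz function $\|L(f)\|_F$ is at most $m$ times the Lipschitz constant. In that case \eqref{eq:be} does not involve $\gamma$ at all. Section~\ref{sec:cluster} shows that the Loewner term cannot be dropped.

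We can keep the original nodes if we move $s$ instead.

\begin{corollary}\label{cor:data}
Under the assumptions of Theorem~\ref{th:main}, $y=p_{z,f+\Delta f}(s')$ for some $s'$ and $\Delta f$ with
\[
 |s'-s|\le6\eps,\qquad\|\Delta f\|\le Cm^{5/2}\frac{\eps}{\gamma}\|f\| .
\]
\end{corollary}

In particular, V+A is backward stable in the usual sense, with a constant polynomial in $m$, whenever the nodes are separated by an inverse power of $m$.

\subsection{Comparison with existing bounds}
Relation \eqref{eq:arn} is familiar from the analysis of GMRES; see, e.g., \cite{PRS}. It says that the computed Arnoldi process is exact for a dense matrix $Z+E$, which does not correspond to any set of nodes. Theorem~\ref{th:main} converts this into perturbations of the inputs of \eqref{eq:fit}, and it includes the evaluation. The closest results we know are the analysis of barycentric interpolation \cite{HighamBary}, which does not cover least squares fitting, and the studies of the map from real nodes and weights to a Jacobi matrix \cite{DBK,GH}.

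The usual orthogonality bounds for CGS2 \cite{GLRE} and MGS \cite{Bjorck} require the matrix being orthogonalized to have numerically full rank. Here that matrix is $[q_0,ZQ_-]$. In exact arithmetic its condition number is at least $\sqrt m\,\lambda_z(0)$, which grows exponentially with $n$ when the nodes lie in a fixed compact convex set that excludes the origin. We use instead the one-step argument known as ``twice is enough'' \cite{Parlett}, together with a lower bound on $h_{k+1,k}$.

\subsection{Choosing the orthogonalization}
A second pass is not needed if the fit is well-conditioned near the origin.

\begin{proposition}\label{pr:mgs}
Let $\lambda_0=\max\{1,\max_{|\zeta|\le\gamma}\lambda_z(\zeta)\}$. If \eqref{eq:sep} holds and $\sqrt m\,\lambda_0\eps\le c\gamma$, then Theorem~\ref{th:main} and Corollaries~\ref{cor:data} and~\ref{cor:fwd} also hold with MGS.
\end{proposition}

This covers interpolation at Chebyshev points on $[-1,1]$, the first example in \cite{BNT}. When $\lambda_0$ is large, our guarantee requires CGS2.

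\subsection{Forward error}
Corollary~\ref{cor:data} gives $|y-p_{z,f}(s')|\le Cm^{5/2}(\eps/\gamma)\lambda_z(s')\|f\|$. For smooth data the factor $1/\gamma$ disappears, for least squares fitting as well as for interpolation.

\begin{corollary}\label{cor:fwd}
Under the assumptions of Theorem~\ref{th:main}, let $q\in\PP_n$ have Lipschitz constant $L_q$ on the union of the discs $|\zeta-z_i|\le6\eps$. With $s'$ as in Corollary~\ref{cor:data},
\[
 |y-q(s)|\le C\lambda_z(s')\bigl(\|f-q(z)\|+\eps\|f\|+m\eps L_q\bigr).
\]
\end{corollary}

Taking $q$ to be a good approximation to the sampled function, we recover the error bound of exact arithmetic up to a constant factor and terms of order $\eps$.

\subsection{Several variables}\label{sec:multi}
Now let $\PP_k$ be the polynomials of total degree at most $k$ in $d$ variables, with $N_k=\dim\PP_k$ and $N=N_n$. Constants may depend on $d$. Let $K$ be a compact subset of the closed unit polydisc of $\C^d$ that contains $s$ and a list $X$ of $m$ sample points. We write $X_j$ for the diagonal matrix of their $j$th coordinates and $p_{X,f}$ for the least squares fit. We measure the conditioning of the problem by constants $M\ge n$ and $\Lambda\ge1$ such that
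\begin{equation}\label{eq:markov}
 \|\partial_jp\|_K\le M\|p\|_K,\qquad\|p\|_K\le\Lambda\|p(X)\|\qquad(p\in\PP_n,\ 1\le j\le d),
\end{equation}
where $\|\cdot\|_K$ is the maximum norm on $K$. These inequalities imply that $p\mapsto p(X)$ is injective, so $m\ge N$. The Markov constant $M$ grows polynomially in $n$ on convex bodies \cite{Wil} and on sets with polynomial cusps \cite{PP}. On such sets there are meshes with $\Lambda\le2$ and polynomially many points \cite{CL}.

For $d=2$, the V+A method of \cite{Hok,ZN} orders the indices as $(0,0),(1,0),(0,1),(2,0),(1,1),\dots$. It obtains $q_{kl}$ by orthogonalizing $X_2q_{k,l-1}$ against all earlier columns if $l\ge1$, and $X_1q_{k-1,0}$ if $l=0$. The values $w_{kl}$ are computed by replaying these steps at $s$. Both the fitting and the evaluation are unstable.

\begin{theorem}\label{th:unstable}
Let $K=\{0\le x_2\le x_1\le1\}$, $n\ge1$, and $A_n=(3+2\sqrt2)^n/(60n)$. There are $16n^2$ sample points satisfying \eqref{eq:markov} with $M=6n^2$ and $\Lambda=1$, a sample point $s$, and a polynomial $p\in\PP_n$ with $\|p\|_K=1$, such that the following hold for $f=p(X)$.
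\begin{itemize}
\item[(i)] If $w_{10}$ is computed with relative error $\delta$ and all other operations are exact, then $|y-p(s)|\ge A_n|\delta|$.
\item[(ii)] If one particular subtraction in the first Arnoldi step has relative error $\delta$ and all other operations are exact, then $\dist(f,\range Q)\ge A_n|\delta|+O(\delta^2)$ as $\delta\to0$.
\end{itemize}
\end{theorem}

For $\delta=2^{-53}$ the bound in (i) is about $1$ at $n=25$. The proof is in Section~\ref{sec:triangle}, and Section~\ref{sec:square} shows that the vector three-term recurrence is unstable as well.

To obtain a positive result we use the recurrences for all coordinates at once. Let $Q\in\C^{m\times N}$ have first column $\beta\one$ and satisfy \eqref{eq:Qgood}, and let $Q_-$ consist of its first $N_{n-1}$ columns. Let $H_1,\dots,H_d\in\C^{N\times N_{n-1}}$ be block Hessenberg, meaning that their first $N_k$ columns vanish below row $N_{k+1}$ for each $k<n$. We call $(Q,H_1,\dots,H_d)$ an \emph{$\eta$-decomposition} if
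\begin{equation}\label{eq:all}
 \|X_jQ_--QH_j\|\le\eta\qquad(1\le j\le d).
\end{equation}
Rounding the exact orthonormal basis and its recurrence coefficients gives one with $\eta=O(mu)$. With $J$ the first $N_{n-1}$ columns of $I_N$, we evaluate the basis at $s$ by solving
\begin{equation}\label{eq:global}
 \min_w\|R(s)^Tw-\beta e_1\|,\qquad R(s)=[\,e_1,\ H_1-s_1J,\ \dots,\ H_d-s_dJ\,].
\end{equation}
Let $V_k=\{p(X):p\in\PP_k\}$, let $W_k$ be the span of the first $N_k$ columns of $Q$, and let $\Pi$ denote an orthogonal projector.

\begin{theorem}\label{th:multi}
Assume \eqref{eq:markov}. There is a number $B=Cm^3M^{2d+2}\Lambda$ such that every $\eta$-decomposition with $\eta\le cB^{-3}$ has the following properties.
\begin{itemize}
\item[(i)] $\|\Pi_{V_k}-\Pi_{W_k}\|\le2B\eta$ for $0\le k\le n$.
\item[(ii)] Let $s\in K$ and $Cm^3u\le\eta$. If \eqref{eq:global} and $\min_a\|f-Qa\|$ are solved by Householder QR and $y=w^Ta$, all in floating point arithmetic, then
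\[
 |y-p_{X,f}(s)|\le CB^3\eta\|f\| .
\]
\end{itemize}
\end{theorem}

We make the following observations.
\begin{itemize}
\item Part (i) has a converse. If $\|\Pi_{V_k}-\Pi_{W_k}\|\le\theta$ for all $k$, then for a column $q\in W_k$ of $Q_-$ we have $\dist(X_jq,W_{k+1})\le4\theta$. Hence \eqref{eq:all} holds with $\eta=4\sqrt m\,\theta$ for suitable $H_j$. The computable residual \eqref{eq:all} therefore measures the accuracy of the basis up to polynomial factors.
\item For fixed $d$ and polynomially bounded $m$, $M$, and $\Lambda$, it suffices to store and evaluate the basis with $O(\log n)$ guard bits. Theorem~\ref{th:unstable} shows that V+A needs $\Omega(n)$.
\item Solving \eqref{eq:global} costs $O(N^3)$ operations. For real points the exact $H_j$ are block tridiagonal, and $R(s)^T$ is banded after its rows are sorted by degree. For $d=2$ the cost is then $O(N^2)$, the same order as for the evaluation in \cite{Hok,ZN}.
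\item For $d=1$, \eqref{eq:global} is the triangular system that Algorithm~\ref{alg:va} solves by substitution, and the proof applies to that solver too. Whenever \eqref{eq:Qgood} holds, the theorem thus also covers well-conditioned fits whose nodes violate \eqref{eq:sep}.
\end{itemize}

The proof, in Appendix~\ref{app:multi}, rests on the following substitute for divided differences.

\begin{lemma}\label{le:hefer}
Assume the first inequality in \eqref{eq:markov}, and let $p\in\PP_k$ with $1\le k\le n$. There are polynomials $h_1,\dots,h_d$ in $(x,y)\in\C^{2d}$, of total degree at most $k-1$, such that
\[
 p(x)-p(y)=\sum_{j=1}^d(x_j-y_j)h_j(x,y),\qquad\|h_j\|_{K\times K}\le CM^{2d+2}\|p\|_K .
\]
\end{lemma}

Identities of this form are known as Hefer decompositions. For convex $K$ one can integrate $\nabla p$ along the segment from $y$ to $x$. For other sets this segment may pass through a region where $p$ is exponentially large, and we use Skoda's division theorem \cite{Skoda} instead.

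\section{Examples: the effect of one rounding error}\label{sec:examples}

\subsection{Example: three clustered nodes}\label{sec:cluster}
Let $z=(1,1-t^2,1-t)^T$ with small $t>0$, and let $f=e_3$, $n=2$, and $s=0$. Suppose that the second entry of $Zq_1$ has relative error $\delta$ and that all else is exact. The algorithm is then exact for a matrix $A$ with $Aq_0=Zq_0$ and $Aq_1=Zq_1+\delta z_2(q_1)_2e_2$. Since $q_1$ is a multiple of $z-\mu\one$, where $\mu$ is the mean of the nodes, the computed polynomial $\hat p$ satisfies
\[
 f=\hat p(A)\one=\hat p(z)+\alpha\,\delta z_2(z_2-\mu)e_2,
\]
where $\alpha$ is its leading coefficient. At $\delta=0$ we have $\alpha=t^{-2}/(1-t)$. Also $z_2-\mu=(t-2t^2)/3$, and the second Lagrange polynomial equals $-t^{-3}$ at $0$. Hence $\partial y/\partial\delta\sim t^{-4}/3$ as $t\to0$.

The exact interpolant is $(s-z_1)(s-z_2)/((z_3-z_1)(z_3-z_2))$, and all first derivatives of $p_{z,f}(s)$ with respect to $z$, $f$, and $s$ are $O(t^{-3})$. To first order in $\delta$, any perturbation of the inputs that explains $y$ therefore has size at least $c|\delta|/t$. This matches \eqref{eq:be}, because $\|L(f)\|_F\sim2/t$. Note that $1/\gamma=t^{-2}$ is much larger.

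\subsection{Example: a mesh on a triangle}\label{sec:triangle}
We prove Theorem~\ref{th:unstable}. Let $\vartheta=\pi/(16n)$, and let $\xi_i=\cos^2((2i-1)\vartheta)$, $1\le i\le4n$, be the Chebyshev points of $[0,1]$. With $T_n$ the Chebyshev polynomial, take
\[
 X=\{(\xi_i,\xi_i\xi_j):1\le i,j\le4n\},\qquad s=(\xi_1,\xi_1^2),\qquad p(x)=T_n(1-2(x_1-x_2)).
\]
The Markov constant of a convex body is at most $4n^2$ divided by its width \cite{Wil}, so $M=6n^2$ is admissible. For $q\in\PP_n$, the polynomial $q(\xi,\xi\xi')$ has degree at most $n$ in each of $\xi$ and $\xi'$. Discrete Chebyshev orthogonality gives
\begin{equation}\label{eq:lev}
 \|q\|_K\le\frac{2n+1}{4n}\|q(X)\|\le\frac34\|q(X)\| .
\end{equation}
It also shows that $T_k(2x_1-1)$ is orthogonal on $X$ to each monomial of degree less than $k$, since the sum over $X$ factors. By induction, the polynomial $\phi_{k0}$ generated by exact V+A is a multiple of $T_k(2x_1-1)$.

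The recurrences used by V+A correspond to the polynomials
\begin{equation}\label{eq:basis}
 (x_1-s_1)\phi_{k0}\quad(k<n),\qquad(x_2-s_2)\phi_{kl}\quad(k+l<n).
\end{equation}
Together with $1$, they form a basis of $\PP_n$. Let $b(q)$ be the coefficient of $x_1-s_1$ when $q$ is expanded in this basis, with $\phi_{00}=\beta$ rescaled to $1$. We have
\[
 p(x)=p(s)+(x_1-s_1)g_1(x_1)+(x_2-s_2)g_2(x),\qquad g_1(t)=\frac{p(t,s_2)-p(s)}{t-s_1},
\]
with $g_2\in\PP_{n-1}$. Since the $\phi_{k0}$ are the Chebyshev polynomials in $x_1$, $b(p)$ is the mean of the values $g_1(\xi_i)$.

The points $(\xi_i,s_2)$ lie far outside $K$ when $\xi_i$ is small. For $t\le s_1$ the argument $1-2(t-s_2)$ of $T_n$ is at least $\cos2\vartheta$, and $T_n$ is increasing from there on. So $g_1(\xi_i)\le0$ for all $i$. At $t=\xi_{4n}=\sin^2\vartheta$ the argument is at least $3-6\vartheta^2\ge3-1/(4n^2)$. Using $T_n(x)\ge\frac12(x+\sqrt{x^2-1})^n$, we obtain
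\begin{equation}\label{eq:bp}
 |b(p)|\ge\frac{T_n(3-1/(4n^2))-1}{4n}\ge\frac{(3+2\sqrt2)^n}{16n}.
\end{equation}

For (i), define the linear functional $\mathcal L$ on $\PP_n$ by $\mathcal L(\phi_{kl})=w_{kl}$, so that $y=\mathcal L(p)$ and $\mathcal L(1)=1$. Each exact recurrence step says that $\mathcal L$ annihilates one polynomial in \eqref{eq:basis}. The first step has $h_{00}=1/2$, and its error gives $\mathcal L(x_1-s_1)=\delta(s_1-\frac12)$. Hence
\[
 y-p(s)=\delta\,(s_1-\tfrac12)\,b(p).
\]
Since $s_1-\frac12\ge0.46$, (i) follows from \eqref{eq:bp}.

For (ii), let $s$ be the $i$th sample point, and put the relative error $\delta$ in the $i$th entry of $X_1q_0-\frac12q_0$. The coefficients computed afterwards depend smoothly on $\delta$ near $0$. They define a perturbed polynomial basis, and hence a perturbed functional $b_\delta$. Every row of $Q$ except the $i$th holds exact values of this basis, and the argument for (i) applies to the $i$th row. Therefore
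\[
 \range Q=\{q(X)+\delta(s_1-\tfrac12)\,b_\delta(q)\,e_i:q\in\PP_n\},
\]
and $\dist(f,\range Q)=|\delta|(s_1-\frac12)|b(p)|\dist(e_i,V_n)+O(\delta^2)$. By \eqref{eq:lev}, $\dist(e_i,V_n)^2\ge1-9/16$, and (ii) follows. \qed

\subsection{Example: the three-term recurrence on a square}\label{sec:square}
The evaluation scheme of \cite[Section 3.1]{LN}, see also \cite[Theorem 3.3.5]{DX}, uses all $d$ recurrences but solves them in the least squares sense one degree at a time. This is not enough. Take the orthonormal product Chebyshev polynomials on $[-1,1]^2$, normalized so that $w_{00}=1$ and $|w_{kl}|\le2$. For $k,l\ge2$ the scheme reads
\[
 w_{kl}=s_1w_{k-1,l}+s_2w_{k,l-1}-c_kw_{k-2,l}-c_lw_{k,l-2},
\]
where $c_2=1/\sqrt2$ and $c_k=1/2$ for $k\ge3$. A relative error $\delta$ in $w_{22}$ causes errors $\Delta w_{kl}$ only for $k,l\ge2$, so the value of $c_2$ plays no role and
\[
 \sum_{k,l}\Delta w_{kl}\,\sigma^k\tau^l=\frac{\delta w_{22}\,\sigma^2\tau^2}{1-s_1\sigma-s_2\tau+(\sigma^2+\tau^2)/2}.
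\]
Set $\sigma=t\omega$ and $\tau=t\bar\omega$ with $\omega=\exp(\mathrm i\pi/4)$, so that $\sigma^2+\tau^2=0$. Comparing coefficients of $t^n$ for $n\ge4$ gives
\[
 \sum_{k+l=n}\Delta w_{kl}\,\omega^{k-l}=\delta w_{22}(s_1\omega+s_2\bar\omega)^{n-4}.
\]
Thus some value of degree $n$ has error at least $|\delta w_{22}|\,\|s\|^{n-4}/(n-3)$. This grows exponentially at every point of the square outside the unit disc, and like $2^{n/2}/n$ at the corners. Theorem~\ref{th:multi} applies to the same coefficients, with $X$ a Chebyshev grid, and gives polynomial growth.

\section{Concluding remarks}\label{sec:concl}
In one variable, V+A with reorthogonalization returns the exact fit to nearby data at nearby nodes, provided the nodes are numerically distinct. One pass of MGS suffices when the fit is well-conditioned near the origin. In two variables, both V+A and the vector three-term recurrence can amplify an admissible rounding error exponentially. These are worst-case statements, and particular data may behave much better.

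The multivariate recurrence coefficients nevertheless determine the basis stably when all recurrences are solved together, and their residual certifies a computed basis. We have not tried to optimize the powers of $m$ and $M$. We also do not give a working precision algorithm that produces an $\eta$-decomposition at the cost of V+A. Theorem~\ref{th:multi} applies to coefficients that are known explicitly, or that have been computed once in higher precision and rounded, or whose residual has been checked.

\appendix
\section{Proof of Theorem~\ref{th:main} and its consequences}\label{app:one}

\subsection{Backward error}

\subsubsection{Stage 1: Diagonalization}
\begin{lemma}\label{le:T}
Let $\|E\|\le\eta\le\gamma/(32\sqrt m)$ and $A=Z+E$. There are distinct $z_i'$ with $|z_i'-z_i|\le\eta$ and a matrix $T$ such that, for every polynomial $p$ and vector $v$,
\[
 T\,p(A)\one=p(z'),\qquad\|T-I\|\le\frac{8\sqrt m\,\eta}{\gamma}\le\frac14,\qquad\|Tv-v\|\le4\eta\|L(v)\|_F .
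\]
In particular, no proper invariant subspace of $A$ contains $\one$.
\end{lemma}

\begin{proof}
By the Bauer--Fike theorem and continuity, each of the disjoint discs $|\zeta-z_i|\le\eta$ contains exactly one eigenvalue $z_i'$ of $A$. A corresponding left eigenvector $l^T$ satisfies $l_j(z_j-z_i')=-(l^TE)_j$. For $j\ne i$ we have $|z_j-z_i'|\ge\frac{31}{32}|z_j-z_i|$, so
\[
 \sum_{j\ne i}|l_j|^2|z_j-z_i|^2\le(32/31)^2\eta^2\|l\|^2 .
\]
This gives $\sum_{j\ne i}|l_j|^2\le\|l\|^2/31^2$. We may thus normalize $l_i=1$, and the displayed sum is then at most $4\eta^2$.

Let $I+G$ have these normalized eigenvectors as its rows. Each row of $G$ has norm at most $2\eta/\gamma$. So $\|G\|$ and all $|(G\one)_i|$ are at most $2\sqrt m\,\eta/\gamma\le1/16$. Put
\[
 D=I+\diag(G\one),\qquad T=D^{-1}(I+G).
\]
Then $TA=\diag(z')T$ and $T\one=\one$, which give the first claim. The second follows from $T-I=D^{-1}(G-\diag(G\one))$. For the third, apply the Cauchy--Schwarz inequality to
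\[
 (Tv-v)_i=D_{ii}^{-1}\sum_{j\ne i}G_{ij}(z_j-z_i)\,\frac{v_j-v_i}{z_j-z_i}.
\]
Finally, the vectors $p(A)\one=T^{-1}p(z')$ fill $\C^m$ because the $z_i'$ are distinct.
\end{proof}

\subsubsection{Stage 2: Orthogonalization}
Let $k<n$ and suppose that $Q_k=[q_0,\dots,q_k]$ satisfies \eqref{eq:Qgood}. Let $v$ be the computed $Zq_k$, and let $v_1$ be the vector left after one Gram--Schmidt pass of either kind. Then
\[
 ZQ_k=Q_k\widetilde H+\widetilde F+v_1e_{k+1}^T,\qquad\|\widetilde F\|\le2\eps,
\]
for a square matrix $\widetilde H$. So $\range Q_k$ is invariant under $Z+E$, where $E=-(\widetilde F+v_1e_{k+1}^T)Q_k^\dagger$ and $\|E\|\le4\eps+2\|v_1\|$. This subspace is proper and contains $\one$, so Lemma~\ref{le:T} forces $\|E\|>\gamma/(32\sqrt m)$. By \eqref{eq:sep},
\begin{equation}\label{eq:nobreak}
 \|v_1\|\ge\gamma/(128\sqrt m).
\end{equation}

For CGS2 we show by induction that $|\|q_j\|^2-1|\le\eps$ and $\|Q_{j-1}^*q_j\|\le6\eps$. If this holds for $j\le k$, then $\omega=\|Q_k^*Q_k-I\|\le13\sqrt m\,\eps$, which implies \eqref{eq:Qgood} for $Q_k$. The two passes give
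\[
 v_1=(I-Q_kQ_k^*)v+\xi,\qquad v_2=(I-Q_kQ_k^*)v_1+\xi',
\]
where $\|v\|\le2$, $\|\xi\|\le\eps\|v\|$, and $\|\xi'\|\le\eps\|v_1\|$. Hence $\|Q_k^*v_1\|\le4(\omega+\eps)$. By \eqref{eq:nobreak} and \eqref{eq:sep}, the ratio $t=\|Q_k^*v_1\|/\|v_1\|$ satisfies
\[
 t\le Cm\eps/\gamma\le1/(13\sqrt m).
\]
It follows that $\|v_2-v_1\|\le(2t+\eps)\|v_1\|\le\|v_1\|/4$ and $\|Q_k^*v_2\|\le(\omega t+2\eps)\|v_1\|\le3\eps\|v_1\|$. So $v_2\ne0$ and $\|Q_k^*v_2\|\le4\eps\|v_2\|$. Normalizing $v_2$ adds errors of order $mu$, which completes the induction and proves \eqref{eq:Qgood}.

\subsubsection{Stage 3: The computed polynomial}
Let $H'=H+\Delta H$. This is a Hessenberg matrix with nonzero subdiagonal, so
\[
 \phi_0=\beta,\qquad\zeta\phi_k(\zeta)=\sum_{j\le k+1}H'_{jk}\phi_j(\zeta)
\]
defines a basis $\phi_0,\dots,\phi_n$ of $\PP_n$. By \eqref{eq:eval}, $w_k=\phi_k(s)$. Thus $y=\hat p(s)$ for $\hat p=\sum_k(a+\Delta a)_k\phi_k$.

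Put $E=-(F-Q\Delta H)Q_-^\dagger$ and $A=Z+E$. Then $\|E\|\le6\eps$ and $AQ_-=QH'$, so $q_k=\phi_k(A)\one$. Lemma~\ref{le:T} with $\eta=6\eps$ gives $z'$ and $T$ such that
\begin{equation}\label{eq:range}
 T\range Q=\{p(z'):p\in\PP_n\},\qquad\hat p(z')=TQ(a+\Delta a).
\end{equation}

\subsubsection{Stage 4: Least squares}
Let $r=f-QQ^\dagger f$. By \eqref{eq:ls} and \eqref{eq:eval},
\[
 Q(a+\Delta a)=f-r+g,\qquad g\in\range Q,\quad\|g\|\le4\eps\|f\| .
\]
The vector $r'=T^{-*}r$ is orthogonal to $T\range Q$. By \eqref{eq:range}, $\hat p$ is therefore the least squares fit at the nodes $z'$ to the data $f'=\hat p(z')+r'$, and its residual is $r'$. Moreover,
\[
 f'-f=(Tf-f)+Tg+(T^{-*}-T)r .
\]
We have $\|T^{-*}-T\|\le3\|T-I\|$, $\|r\|\le\frac54\|r'\|$, and $\|r'\|\le\frac43\|f\|$. The bounds of Lemma~\ref{le:T} now give \eqref{eq:be}. \qed

Stages 3 and 4 use the orthogonalization only through \eqref{eq:Qgood}--\eqref{eq:eval}.

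\subsection{Returning to the original nodes}
Let $\ell(z,s)$ be the row vector with $p_{z,f}(s)=\ell(z,s)f$, so that $\|\ell(z,s)\|=\lambda_z(s)$.

\begin{lemma}\label{le:move}
Let $\max_i|z_i'-z_i|\le\eta$ with $m^2\eta\le c\gamma$. For each $s$ there is an $s'$ with $|s'-s|\le\eta$,
\[
 \lambda_{z'}(s)\le2\lambda_z(s'),\qquad\|\ell(z',s)-\ell(z,s')\|\le Cm^{5/2}(\eta/\gamma)\lambda_z(s').
\]
\end{lemma}

\begin{proof}
Let $z_j$ be a node nearest to $s$, and put $s'=s-(z_j'-z_j)$. Then $s-z_j'=s'-z_j$, and $|s'-z_i|\ge\gamma/4$ for $i\ne j$. So every difference of two points in the list $(z',s)$ is the corresponding difference in $(z,s')$ times a factor within $8\eta/\gamma$ of $1$. Corresponding Vandermonde determinants of order $n+1$ thus differ by a factor within $t=Cm^2\eta/\gamma$ of $1$.

For a set $S$ of $n+1$ indices, let $D_S$ be the Vandermonde determinant of the nodes $z_i$, $i\in S$. Let $D_{S,i}$ be the same determinant with $z_i$ replaced by $s'$, and let $\Sigma=\sum_S|D_S|^2$. Cramer's rule and the Cauchy--Binet formula give the classical identities (see \cite{BT} for the first)
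\[
 \ell_i(z,s')=\frac1\Sigma\sum_{S\ni i}\overline{D_S}D_{S,i},\qquad
 (m-n)\lambda_z(s')^2=\frac1\Sigma\sum_i\sum_{S\ni i}|D_{S,i}|^2 .
\]
The factor $m-n$ appears because each set of $n$ nodes arises $m-n$ times as $S\setminus\{i\}$. The second identity has only nonnegative terms, and gives $\lambda_{z'}(s)\le2\lambda_z(s')$. The first identity and the Cauchy--Schwarz inequality give
\[
 |\ell_i(z',s)-\ell_i(z,s')|^2\le Ct^2\Bigl(\frac1\Sigma\sum_{S\ni i}|D_S||D_{S,i}|\Bigr)^2\le\frac{Ct^2}{\Sigma}\sum_{S\ni i}|D_{S,i}|^2 .
\]
Summing over $i$ completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:data}]
Since $\|L(f)\|_F\le2\sqrt m\|f\|/\gamma$ and $\gamma\le2$, \eqref{eq:be} gives $\|f'-f\|\le C\sqrt m(\eps/\gamma)\|f\|$. With $y=\ell(z',s)f'$, Lemma~\ref{le:move} yields
\[
 |y-\ell(z,s')f|\le Cm^{5/2}(\eps/\gamma)\|\ell(z,s')\|\,\|f\| .
\]
Take $\Delta f$ to be the multiple of $\ell(z,s')^*$ that accounts for this difference.
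\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:fwd}]
Both $g$ and $T^{-1}q(z')$ lie in $\range Q$, so
\[
 \hat p(z')-q(z')=TQQ^\dagger T^{-1}\bigl(Tf+Tg-q(z')\bigr).
\]
Write $Tf-q(z')=T(f-q(z))+(Tq(z)-q(z))+(q(z)-q(z'))$. The last two terms have norm at most $Cm\eps L_q$, by Lemma~\ref{le:T}. It remains to use $|y-q(s)|\le\lambda_{z'}(s)\|\hat p(z')-q(z')\|$ and Lemma~\ref{le:move}.
\end{proof}

\subsection{Modified Gram--Schmidt}
To prove Proposition~\ref{pr:mgs} it suffices to establish \eqref{eq:Qgood}. Suppose that it holds for $Q_k$, where $k<n$. By \eqref{eq:nobreak} the next step does not break down, and $\|Q_{k+1}\|\le3$. Let $H$ now denote the leading $(k+2)\times(k+1)$ block, let $R=[e_1,H]$, and let $U$ be the strictly upper triangular part of $Q_{k+1}^*Q_{k+1}$.

We first bound $UR$ as in \cite{Bjorck}. In step $l$, the vector left after removing the component along $q_i$ is orthogonal to $q_i$ and equals $\sum_{j>i}h_{jl}q_j$, both up to $O(mu)$. So the entries of $UH$ are $O(mu)$. Since $Ue_1=0$, we have $\|UR\|\le\eps$.

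Next we bound $R^{-1}$. Put $A=Z-FQ_k^\dagger$, so that $AQ_k=Q_{k+1}H$, and take $T$ and $z'$ from Lemma~\ref{le:T} with $\eta=2\eps$. Let $x=(x_0,b^T)^T$. As in Stage 3, $Q_kb=q(A)\one$ for some $q\in\PP_k$. Then $Q_{k+1}Rx=p(A)\one$ for $p(\zeta)=x_0\beta+\zeta q(\zeta)$. Hence
\[
 \|p(z')\|\le4\|Rx\|,\qquad\|b\|\le3\|q(z')\| .
\]
By Lemma~\ref{le:move}, $|p(\zeta)|\le2\lambda_0\|p(z')\|$ for $|\zeta|\le\gamma/2$. In particular, $|x_0|\le4\sqrt m\,\lambda_0\|p(z')\|$. The quotient $q(\zeta)=(p(\zeta)-p(0))/\zeta$ is at most $8\lambda_0\|p(z')\|/\gamma$ in modulus at every $z_i'$. This is immediate if $|z_i'|>\gamma/2$, and follows from the maximum principle otherwise. Thus $\|R^{-1}\|\le C\sqrt m\,\lambda_0/\gamma$, and
\[
 \|Q_{k+1}^*Q_{k+1}-I\|\le\eps+2\|U\|\le\eps+C\sqrt m\,\lambda_0\eps/\gamma\le1/2 .
\]
This completes the induction. \qed

\section{Proof of Theorem~\ref{th:multi}}\label{app:multi}

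\subsection{Division}
We use the following unweighted case of \cite[Th\'eor\`eme 1]{Skoda}. Let $\Omega\subset\C^\nu$ be open and pseudoconvex, let $g=(g_1,\dots,g_d)$ and $G$ be holomorphic on $\Omega$, and let $\alpha>1$ and $\kappa=\min\{\nu,d-1\}$. If
\[
 I=\int_\Omega|G|^2\|g\|^{-2\alpha\kappa-2}<\infty,
\]
then $G=\sum_jg_jh_j$ with $h_j$ holomorphic on $\Omega$ and $\int_\Omega\|h\|^2\|g\|^{-2\alpha\kappa}\le\frac{\alpha}{\alpha-1}I$. Deriving polynomial identities with degree bounds from this theorem goes back at least to Brownawell \cite{Brown}. We need the exact degree together with a bound on $K$, and obtain both by working on a balanced domain.

\begin{proof}[Proof of Lemma~\ref{le:hefer}]
Let $\|p\|_K=1$. If $d=1$, Taylor's formula gives $|p(x)-p(y)|\le\min\{2,\exp(M|x-y|)-1\}\le2M|x-y|$ on $K\times K$, and we take the divided difference.

Let $d\ge2$, $P(t,x)=t^kp(x/t)$, and $D=(d+1)M$. For a homogeneous polynomial of degree $k'\le n$, Euler's identity shows that $\partial_t$ acts at $t=1$ as $k'-\sum_jx_j\partial_j$. So $|\partial^\mu P(1,x)|\le D^{|\mu|}$ for $x\in K$ and every multi-index $\mu$ in $(t,x)$. By Taylor's formula, $|\partial^\mu P|<3D^{|\mu|}$ on the polydisc of radius $\varrho=1/((d+1)D)$ about each such point $(1,x)$.

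Let $\Omega\subset\C^{2d+1}$ be the set of $(t,x,y)$ whose coordinates all have modulus less than $2$ and which satisfy
\[
 |\partial^\mu P(t,x)|<3D^{|\mu|},\qquad|\partial^\mu P(t,y)|<3D^{|\mu|}\qquad(|\mu|\le k).
\]
This is a bounded polynomial polyhedron, and hence pseudoconvex. It is invariant under multiplication by scalars of modulus at most $1$, since the defining polynomials are homogeneous. It contains the polydisc of radius $\varrho$ about $(1,x,y)$ for all $x,y\in K$.

Let $G=P(t,x)-P(t,y)$ and $g=x-y$. On $\Omega$, Taylor's formula gives
\[
 |G|\le\min\{6,\ 3(\exp(D\|g\|_1)-1)\}\le6D\|g\|_1 .
\]
Apply Skoda's theorem with $\kappa=d-1$ and $\alpha\kappa=d-\frac12$. The function $\|x-y\|^{-(2d-1)}$ is locally integrable, because $x-y$ has $2d$ real coordinates. Hence $I\le CD^2$. Since $\|g\|$ is bounded on $\Omega$, we obtain $G=\sum_j(x_j-y_j)h_j$ with $\int_\Omega\|h\|^2\le CD^2$.

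Replace $h(\zeta)$ by its homogeneous part of degree $k-1$,
\[
 \frac1{2\pi}\int_0^{2\pi}h(\mathrm e^{\mathrm i\varphi}\zeta)\,\mathrm e^{-\mathrm i(k-1)\varphi}\,d\varphi .
\]
This is a vector of polynomials. It satisfies the same identity, as $G$ is homogeneous of degree $k$. Its $L^2$ norm is no larger, as $\Omega$ is invariant under these rotations. The mean value inequality on the polydisc about $(1,x,y)$ now gives
\[
 \|h(1,x,y)\|^2\le(\pi\varrho^2)^{-(2d+1)}CD^2\le CM^{4d+4}\qquad(x,y\in K).
\]
Setting $t=1$ proves the lemma.
\end{proof}

Fix $\Gamma=CM^{2d+2}\Lambda\ge\Lambda$ such that $\|h_j\|_{K\times K}\le\Gamma\|p(X)\|$ in Lemma~\ref{le:hefer}, and put $B=3dm^3\Gamma$.

\subsection{The computed subspaces}
Let $\theta_k=\max_{l\le k}\|\Pi_{V_l}-\Pi_{W_l}\|$, so that $\theta_0=0$. The spaces $V_l$ and $W_l$ have equal dimension, so $\|\Pi_{V_l}-\Pi_{W_l}\|$ is the largest distance from a unit vector in $V_l$ to $W_l$. By \eqref{eq:all} and \eqref{eq:Qgood},
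\begin{equation}\label{eq:step}
 \dist(X_jv,W_{l+1})\le2\eta\|v\|\qquad(v\in W_l,\ l<n).
\end{equation}

\subsubsection{Stage 1: A linear bound}
Let $p\in\PP_k$ with $\|p(X)\|=1$, and fix a sample point $y$. Lemma~\ref{le:hefer} gives
\[
 p(X)=p(y)\one+\sum_j(X_j-y_jI)v_j,\qquad v_j\in V_{k-1},\quad\|v_j\|\le\sqrt m\,\Gamma .
\]
Replacing each $v_j$ by its projection onto $W_{k-1}$ and using \eqref{eq:step}, we get $\dist(p(X),W_k)\le2d\sqrt m\,\Gamma(\theta_{k-1}+\eta)$. Hence
\begin{equation}\label{eq:lin}
 \theta_k\le B(\theta_{k-1}+\eta).
\end{equation}
On its own, this bound would allow exponential growth.

\subsubsection{Stage 2: A quadratic bound}
Write $\theta=\theta_k$. Choose a basis $\{\psi_\alpha\}$ of $\PP_k$ that is orthonormal on $X$ and such that the $\psi_\alpha$ with $|\alpha|\le l$ span $\PP_l$ for each $l$. Define a linear map $\Delta:\PP_k\to\C^m$ by
\[
 \Delta\psi_\alpha=\Pi_{W_{|\alpha|}}\psi_\alpha(X)-\psi_\alpha(X).
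\]
Then $\Delta1=0$ and $\|\Delta p\|\le\sqrt m\,\theta\|p(X)\|$. Also, $Sp=p(X)+\Delta p$ lies in $W_l$ when $p\in\PP_l$. For $|\alpha|<k$, put
\[
 \rho_{j\alpha}=X_j\Delta\psi_\alpha-\Delta(x_j\psi_\alpha)=X_jS\psi_\alpha-S(x_j\psi_\alpha).
\]
The first expression gives $\|\rho_{j\alpha}\|\le2\sqrt m\,\theta$. The second, with \eqref{eq:step}, gives $\dist(\rho_{j\alpha},W_{|\alpha|+1})\le2\eta$. Therefore
\begin{equation}\label{eq:rho}
 \dist(\rho_{j\alpha},V_{|\alpha|+1})\le2\eta+2\sqrt m\,\theta^2 .
\end{equation}

Let $p$ be one of the basis polynomials, of degree $l\ge1$. Expanding the $h_j$ of Lemma~\ref{le:hefer} in the variable $x$ gives
\[
 p(x)-p(y)=\sum_j\sum_{|\alpha|<l}a_{j\alpha}(y)\,(x_j-y_j)\psi_\alpha(x).
\]
Orthonormality gives $\|a_{j\alpha}\|_K\le\sqrt m\,\Gamma$. The bound on the total degree of $h_j$ gives $\deg a_{j\alpha}\le l-1-|\alpha|$. Let $y$ be the $i$th sample point, apply $\Delta$ in the variable $x$, and read off the $i$th entry. Doing this for every $i$ yields
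\[
 \Delta p=-\sum_{j,\alpha}\diag(a_{j\alpha}(X))\,\rho_{j\alpha}.
\]
By the degree bound, $\diag(a_{j\alpha}(X))$ maps $V_{|\alpha|+1}$ into $V_l$. So \eqref{eq:rho} implies
\[
 \dist(\Delta p,V_l)\le dm^{3/2}\Gamma\,(2\eta+2\sqrt m\,\theta^2).
\]
On the other hand, $\Delta p$ is orthogonal to $W_l$ and has norm at most $\theta$, so $\|\Pi_{V_l}\Delta p\|\le\theta^2$. Hence $\|\Delta p\|\le3dm^2\Gamma(\eta+\theta^2)$. Since $\theta\le\sqrt m\max_\alpha\|\Delta\psi_\alpha\|$, we conclude that
\begin{equation}\label{eq:quad}
 \theta_k\le B(\eta+\theta_k^2).
\end{equation}

\subsubsection{Stage 3: Induction}
Suppose that $\theta_{k-1}\le2B\eta$. Then \eqref{eq:lin} gives $\theta_k\le3B^2\eta\le1/(2B)$, provided $6B^3\eta\le1$. Now \eqref{eq:quad} gives $\theta_k\le B\eta+\theta_k/2$, that is, $\theta_k\le2B\eta$. This proves (i).

\subsection{Evaluation}
For $N_{k-1}<i\le N_k$, where $N_{-1}=0$, define $\phi_i\in\PP_k$ by $\phi_i(X)=\Pi_{V_k}Qe_i$. Let $\Phi$ be the matrix with these columns. Then $\phi_1=\beta$, and by (i),
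\[
 \|\Phi-Q\|\le\xi:=4\sqrt m\,B\eta\le1/4 .
\]
So the singular values of $\Phi$ lie in $[1/4,3]$, and the first $N_k$ of the $\phi_i$ form a basis of $\PP_k$. Let $\widehat H_j$ represent multiplication by $x_j$ in this basis, so that $X_j\Phi_-=\Phi\widehat H_j$. We have $\|H_j\|\le5$ and
\[
 \Phi(\widehat H_j-H_j)=X_j(\Phi_--Q_-)+(X_jQ_--QH_j)+(Q-\Phi)H_j .
\]
Hence the matrix $\widehat R$, formed as in \eqref{eq:global} from the $\widehat H_j$, satisfies $\|\widehat R-R(s)\|\le C\xi$.

In the basis $\phi$, the matrix $\widehat R$ represents the map
\[
 (t,g_1,\dots,g_d)\mapsto t\beta+\sum_j(x_j-s_j)g_j,\qquad t\in\C,\quad g_j\in\PP_{n-1}.
\]
By Lemma~\ref{le:hefer} with $y=s$, every $p\in\PP_n$ is the image of $t=p(s)/\beta$ and $g_j=h_j(\cdot,s)$. The coordinate vector of this preimage has norm at most $C\sqrt m\,\Gamma\|p(X)\|$. Thus $\widehat R$ has full row rank and $\|\widehat R^\dagger\|\le C\sqrt m\,\Gamma$. The vector $\phi(s)$ of basis values satisfies $\widehat R^T\phi(s)=\beta e_1$, and $\|\phi(s)\|\le3\Lambda$ by \eqref{eq:markov}.

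Householder QR is backward stable \cite[Theorem 20.3]{Higham}. So the computed $w$ is the exact least squares solution for a matrix $\widetilde R^T$ and a right-hand side $\tilde b$ with $\|\widetilde R-\widehat R\|\le C\xi$ and $\|\tilde b-\beta e_1\|\le C\eta$. Since $\sqrt m\,\Gamma\xi\le4B^2\eta$ is small, $\widetilde R$ has full row rank and $\|\widetilde R^\dagger\|\le C\sqrt m\,\Gamma$. Therefore
\[
 \|w-\phi(s)\|=\|(\widetilde R^T)^\dagger(\tilde b-\widetilde R^T\phi(s))\|\le C\sqrt m\,\Gamma\,\xi\Lambda\le CB^3\eta .
\]
Finally, $Q$ and $\Phi$ are both well-conditioned, so $\|a-\Phi^\dagger f\|\le C\xi\|f\|$. Comparing the computed $w^Ta$ with $p_{X,f}(s)=\phi(s)^T\Phi^\dagger f$ gives (ii). \qed

\end{document}
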